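\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfr}{\mathsf r}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Cremona transformations between elliptic algebras]{Cremona transformations between\\ Feigin and Odesskii's elliptic algebras}
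\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The elliptic algebras $Q_{n,k}(E,\tau)$ are homogeneous coordinate rings of non-commutative projective spaces. We construct Cremona transformations between these spaces. Suppose $k$ and $k+1$ are prime to $n$, and $(k+1)l\equiv-1\pmod n$. For all but finitely many $\tau\in E$, we obtain homomorphisms in both directions between $Q_{n,k}(E,\tau)$ and $Q_{n,l}(E,\tau)$ whose compositions multiply the generators by a power of a central element $C$ of degree $n$. Consequently $Q_{n,k}(E,\tau)/(C-1)$ and $Q_{n,k}(E,\tau)[C^{-1}]_0$ depend only on the orbit of $k$ under the group $S_3$ generated by $k\mapsto k^{-1}$ and $k\mapsto-1-k$. This quantizes Polishchuk's birational transformations of Poisson projective spaces. For $n=5$, and again with finitely many exceptional $\tau$, we prove Feigin and Odesskii's 1989 assertion that the five cubics vanishing on the characteristic variety of $Q_{5,2}(E,\tau)$ generate the Sklyanin algebra $Q_{5,1}(E,\tau)$. The proofs rest on a presentation of every $Q_{n,k}(E,\tau)$ as the algebra of a universal quantum morphism between two stable bundles on $E$.
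\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One way to study Feigin and Odesskii's algebras $Q_{n,k}(E,\tau)$ is to map them to twisted homogeneous coordinate rings, as in \cite{CKS3}. Geometrically, such a map exhibits a commutative subvariety of a non-commutative projective space. This paper is about maps from one elliptic algebra to another. Their geometric counterparts are birational transformations of the ambient spaces.

\subsection{The main results}

Throughout, $E=\CC/\Lambda$, where $\Lambda=\ZZ+\ZZ\eta$ and $\operatorname{Im}\eta>0$. We write $e(z)=e^{2\pi iz}$.

\begin{theorem}\label{thm.main}
Let $n>k\ge1$, and assume $k$ and $k+1$ are prime to $n$. Define $l,a,b\in\{1,\dots,n-1\}$ and $j\ge0$ by
\[
(k+1)l\equiv-1\pmod n,\qquad k(a+1)\equiv-1\pmod n,\qquad ab=1+nj .
\]
Put $A'=Q_{n,k}(E,\tau)$ and $A=Q_{n,l}(E,\tau)$. The following hold for all but finitely many $\tau\in E$.
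\begin{enumerate}
\item The degree-$n$ components of the centers of $A'$ and $A$ are one-dimensional. Let $C'$ and $C$ span them.
\item There are algebra homomorphisms $\phi:A'\to A$ and $\psi:A\to A'$, multiplying degrees by $a$ and $b$ respectively, such that for all $\xi\in A_1$ and $\xi'\in A'_1$,
\begin{equation}\label{eq.main}
\phi\psi(\xi)=C^j\xi,\qquad \psi\phi(\xi')=C'^{\,j}\xi',\qquad \phi(C')=C^a,\qquad \psi(C)=C'^{\,b}.
\end{equation}
\item The map $\phi$ induces isomorphisms
\[
A'/(C'-1)\;\cong\;A/(C-1)\qquad\text{and}\qquad A'[C'^{-1}]\;\cong\;A[C^{-1}]^{(a)},
\]
where $(a)$ denotes the Veronese subalgebra. In particular, $A'[C'^{-1}]_0\cong A[C^{-1}]_0$.
\item If $k=1$, then $\phi$ is injective. For arbitrary $k$ and all $\tau$ outside a countable set, $A$ and $A'$ are domains and both $\phi$ and $\psi$ are injective.
\end{enumerate}
\end{theorem}

\begin{proof}
The central elements are constructed in Section~\ref{sec.det} and the maps in Section~\ref{sec.minors}. The proof is completed in Section~\ref{sec.proof}.
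\end{proof}

The ring $A[C^{-1}]_0$ is the coordinate ring of the complement of the hypersurface $C=0$. Thus (3) says that a single non-commutative affine variety is the complement of such a hypersurface in several non-commutative projective spaces.

It is known that $Q_{n,k}(E,\tau)\cong Q_{n,k'}(E,\tau)$ when $kk'\equiv1\pmod n$; see \cite{OF89} and \cite[\S4]{P98}. The substitutions $k\mapsto k^{-1}$ and $k\mapsto-(k+1)^{-1}$ generate an action of $S_3$. Hence the isomorphism classes of $Q_{n,k}(E,\tau)/(C-1)$ and $Q_{n,k}(E,\tau)[C^{-1}]_0$ are constant on $S_3$-orbits.

The graded algebras in one orbit can be very different. For $k=1$ and odd $n\ge5$ we have $l=b=\frac{n-1}2$ and $a=n-2$. The Sklyanin algebra $Q_{n,1}(E,\tau)$ has only a curve of point modules when $\tau$ has infinite order \cite{Smith}, whereas the characteristic variety of $Q_{n,l}(E,\tau)$ is $S^lE$ \cite[\S7]{CKS3}.

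At the other extreme, if $k^2+k+1\equiv0\pmod n$, then $l=a=k$. For example, $Q_{7,2}(E,\tau)$ has an endomorphism given by seven quadrics that induces an automorphism of $Q_{7,2}(E,\tau)/(C-1)$.

The first non-linear case is $n=5$. Let $\Psi$ be the canonical map from $Q_{5,2}(E,\tau)$ to the twisted homogeneous coordinate ring of its characteristic variety $S^2E$. Its kernel is generated by five cubics when $2\tau\ne0$ \cite[Lem.~7.7]{CKS3}.

\begin{theorem}[Section~\ref{sec.five}]\label{thm.five}
For all but finitely many $\tau\in E$, these five cubics generate a subalgebra of $Q_{5,2}(E,\tau)$ isomorphic to $Q_{5,1}(E,\tau)$.
\end{theorem}

Feigin and Odesskii asserted this in \cite[p.~25]{FO-Kiev}. Chirvasitu, Kanda and Smith record it in \cite[\S7.4]{CKS3} as a statement they could not prove.

We do not determine the finite exceptional sets. Nor do we decide whether different $S_3$-orbits always give non-isomorphic affine algebras.

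\subsection{Earlier work}

The commutative counterpart of Theorem~\ref{thm.main} is due to Polishchuk. In \cite{P98} he constructed an $S_3$-action by Poisson birational maps by rotating exact triangles of stable bundles. In \cite[Thm.~D]{P22} he expressed these maps through maximal minors, after applying an autoequivalence of $D^b(E)$. We follow that plan, and our maps reduce to his at $\tau=0$. For $n=5$ they are the classical quadro-cubic transformations of $\PP^4$, whose Poisson geometry was studied by Rubtsov \cite{Rub}. Non-commutative Cremona transformations of surfaces were constructed by other methods in \cite{PVdB,RSS}.

To take minors in $Q_{n,k}(E,\tau)$ we need to assemble its generators into a matrix. Theorem~\ref{thm.RLL} does this for every coprime pair $(n,k)$: the defining relations are equivalent to an $RLL$ relation for a \emph{rectangular} matrix $L$ that intertwines two Belavin $R$-matrices \cite{Bel}, generally of different sizes. The case of a square matrix and a single $R$-matrix goes back to Sklyanin \cite{Skl} and Cherednik \cite{Che}.

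The connection between elliptic algebras and bundles on $E$ is due to Feigin and Odesskii \cite{FO95}, and the description of $R$-matrices through stable bundles to Polishchuk \cite{P02}. The manipulations with antisymmetric tensors below are instances of the fusion procedure \cite{KS}. The existence of $C$ is part of Feigin and Odesskii's description of the center (see \cite[\S3]{Ode}); we prove what we need about it.

\subsection{The definition of $Q_{n,k}(E,\tau)$}\label{ssec.def}

Let $n>k\ge1$ be coprime. Let $\theta_i$, $i\in\ZZ_n$, be the basis of theta functions of order $n$ in \cite[Prop.~2.6]{CKS1}. For $\tau\notin\frac1n\Lambda$, the algebra $Q_{n,k}(E,\tau)$ has generators $\xi_i$, $i\in\ZZ_n$, and relations
\begin{equation}\label{eq.relns}
\sum_{m\in\ZZ_n}\frac{\theta_{i'-i+m(k-1)}(0)}{\theta_{i'-i-m}(-\tau)\,\theta_{km}(\tau)}\;\xi_{i'-m}\,\xi_{i+m}=0\qquad(i,i'\in\ZZ_n).
\end{equation}
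Besides the properties of $R$-matrices recalled in Lemma~\ref{lem.X}, we use three known facts.
\begin{itemize}
\item $Q_{n,k}(E,\tau)$ has a graded anti-automorphism \cite[Prop.~3.22]{CKS1}.
\item Its Hilbert series is $(1-t)^{-n}$ if $\tau$ is not a torsion point \cite[Thm.~1.1]{CKS4}.
\item $Q_{n,1}(E,\tau)$ is a domain \cite{TVdB}.
\end{itemize}

\subsection{Organization}

Section~\ref{sec.R} attaches an $R$-matrix to each stable bundle. Section~\ref{sec.RLL} proves the $RLL$ presentation and shows that it is compatible with autoequivalences and duality. We can therefore choose the shape of $L$. A square $L$ gives the central element in Section~\ref{sec.det}, and an $(r-1)\times r$ matrix gives the homomorphisms in Section~\ref{sec.minors}. Section~\ref{sec.proof} computes their compositions, and Section~\ref{sec.five} treats $n=5$.

\section{$R$-matrices and stable bundles}\label{sec.R}

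We write $P$ for the flip of two tensor factors. Subscripts on operators indicate the factors on which they act.

Let $\theta$ be an entire function with simple zeros on $\Lambda$ such that $\theta(z+1)=\theta(z)$ and $\theta(z+\eta)=-e(-z)\theta(z)$. Put
\[
\kappa(x,w)=\frac{\theta'(0)\,\theta(x+w)}{\theta(x)\,\theta(w)} .
\]

\subsection{A characterization of the relations}

\begin{lemma}\label{lem.X}
Let $\dim V=n\ge1$, and let $S,T\in GL(V)$ satisfy $ST=e(k/n)TS$ with $k$ prime to $n$. Suppose $n\tau\notin\Lambda$. There is a unique meromorphic function $X:\CC\to\End(V\otimes V)$ with simple poles on $\Lambda$, no other poles, and residue $1$ at the origin, such that
\[
X(v+1)=S_2^{-1}X(v)S_1,\qquad X(v+\eta)=e(\tau)\,T_2^{-1}X(v)T_1 .
\]
It satisfies $X(\pm n\tau)X(\mp n\tau)=0$ and
\begin{equation}\label{eq.braid}
X_{12}(u)X_{23}(u+v)X_{12}(v)=X_{23}(v)X_{12}(u+v)X_{23}(u).
\end{equation}
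If $n\ge2$, the quadratic algebra on $V$ with relations $\im X(n\tau)$ is isomorphic to $Q_{n,k}(E,\tau)$.
\end{lemma}

\begin{proof}
The operators $Y\mapsto S_2^{-1}YS_1$ and $Y\mapsto T_2^{-1}YT_1$ commute, and their $n$th powers are the identity. Decompose the difference of two solutions along their joint eigenvectors. Each coordinate $f$ is entire, and $f^n$ has multipliers $1$ and $e(n\tau)$. These multipliers define a non-trivial line bundle of degree zero, so $f=0$. This proves uniqueness.

For $n=1$, take $X(v)=\kappa(v,-\tau)$.

Let $n\ge2$. Rescaling $S$ and $T$ does not change the conditions, so we may choose a basis with $S\xi_i=e(ki/n)\xi_i$ and $T\xi_i=\xi_{i+1}$. By \cite[\S\S1--2]{CKS4} there is an entire function $R_\tau(z)$ satisfying \eqref{eq.braid} such that $\im R_\tau(\tau)$ is the span of the relations \eqref{eq.relns}, $R_\tau(0)=1$, $R_\tau(\pm\tau)R_\tau(\mp\tau)=0$, and
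\begin{align*}
R_\tau(z+\tfrac1n)&=(-1)^{n-1}S_2^{-1}R_\tau(z)S_1,\\
R_\tau(z+\tfrac\eta n)&=e\big(-nz+\tau+\tfrac12-\tfrac{n+1}2\eta\big)\,T_2^{-1}R_\tau(z)T_1 .
\end{align*}
Then $X(v)=\theta'(0)\,e(\frac{n+1}2v)\,\theta(v)^{-1}R_\tau(v/n)$ has all the required properties.
\end{proof}

\subsection{Stable bundles}

Let $r\ge1$ and $d$ be coprime, and let $\alpha,\beta\in GL_r(\CC)$ satisfy $\beta\alpha=e(d/r)\alpha\beta$. These two matrices act irreducibly on $\CC^r$. For $u\in\CC$, let $\cE_u$ be the bundle on $E$ whose sections are the $\CC^r$-valued functions $f$ with
\[
f(z+1)=\alpha f(z),\qquad f(z+\eta)=e\Big(-\frac{dz+u}{r}\Big)\beta f(z).
\]
We write $\cE=\cE_0$. The bundle $\cE_u$ is stable of rank $r$ and degree $d$, and we call $(r,d)$ its \emph{type}. Every stable bundle of this type is isomorphic to some $\cE_u$ \cite{Ati}. After rescaling $\beta$, any given stable bundle is therefore of the form $\cE_0$. We always present stable bundles in this way.

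If $\delta d\equiv1\pmod r$, then
\[
J_1=\alpha^\delta\qquad\text{and}\qquad J_\eta(z)=e(-z/r)\beta^\delta
\]
define isomorphisms $J_\lambda:\cE_u\to\cE_{u+\lambda}$ for $\lambda\in\{1,\eta\}$.

Let $h\notin\Lambda$. Apply Lemma~\ref{lem.X} to $V=\CC^r$, with $(\alpha^{-1},\beta^{-1},-h/r)$ in place of $(S,T,\tau)$, and set $R=R^h_\cE=PX$. This is Belavin's $R$-matrix. It is the unique function with simple poles on $\Lambda$, residue $P$ at the origin, and
\begin{equation}\label{eq.Rper}
R(x+1)=\alpha_1R(x)\alpha_1^{-1},\qquad R(x+\eta)=e(-h/r)\,\beta_1R(x)\beta_1^{-1}.
\end{equation}
Equation \eqref{eq.braid} becomes
\begin{equation}\label{eq.YBE}
R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u).
\end{equation}

For $0\le p,q<r$, let $I_{pq}$ be a monomial in $\alpha$ and $\beta$ with $\alpha I_{pq}\alpha^{-1}=e(q/r)I_{pq}$ and $\beta I_{pq}\beta^{-1}=e(-p/r)I_{pq}$. Since $P=\frac1r\sum I_{pq}\otimes I_{pq}^{-1}$, uniqueness gives
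\begin{equation}\label{eq.Rformula}
R^h_\cE(x)=\frac1r\sum_{p,q}e\Big(\frac{qx}r\Big)\,\kappa\Big(x,\frac{h+p+q\eta}r\Big)\,I_{pq}\otimes I_{pq}^{-1}.
\end{equation}
Hence $R$ commutes with $\alpha\otimes\alpha$ and $\beta\otimes\beta$. As a function of $h$ it has simple poles on $\Lambda$, and
\begin{equation}\label{eq.polar}
R^h_\cE(x)-\frac1h-\frac Px\quad\text{is holomorphic near }(h,x)=(0,0).
\end{equation}

By \eqref{eq.Rper}, $R^h_\cE(x-y)$ is a map $\cE\boxtimes\cE_h\to\cE_h\boxtimes\cE$ on $E\times E$ with a simple pole on the diagonal. Uniqueness also gives
\begin{equation}\label{eq.RJ}
R^{h+\lambda}_\cE(x-y)=J_\lambda(x)_1\,R^h_\cE(x-y)\,J_\lambda(y)_2^{-1}\qquad(\lambda=1,\eta).
\end{equation}

\subsection{Antisymmetric tensors}

Define
\[
\Alt^N_\cE=\bigcap_{i=1}^{N-1}\ker R_{i,i+1}(h)\subseteq(\CC^r)^{\otimes N},\qquad R=R^h_\cE .
\]

\begin{lemma}\label{lem.alt}
For all sufficiently small $h\ne0$ the following hold.
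\begin{enumerate}
\item $\Alt^{r+1}_\cE=0$. The space $\Alt^r_\cE$ is spanned by a tensor $\omega_\cE$ that depends holomorphically on $h$ and equals the usual volume tensor at $h=0$.
\item $\alpha^{\otimes r}\omega_\cE=(\det\alpha)\,\omega_\cE$ and $\beta^{\otimes r}\omega_\cE=(\det\beta)\,\omega_\cE$.
\item Number the factors of $\CC^r\otimes(\CC^r)^{\otimes r}$ by $0,1,\dots,r$, and put $x_i=x-(i-1)h$. Each of the operators
\[
R_{0r}(y-x_r)\cdots R_{01}(y-x_1),\qquad R_{10}(x_1-y)\cdots R_{r0}(x_r-y)
\]
acts on $\CC^r\otimes\omega_\cE$ as a scalar. This scalar is a non-zero meromorphic function of $y-x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq.polar}, $hR(h)\to1+P$ as $h\to0$. Hence $\dim\Alt^N_\cE\le\binom rN$ for small $h$.

Give the $r$ tensor factors the labels $1,\dots,r$, and reverse their order along a reduced word for the longest permutation. Whenever labels $i<i'$ cross, apply $hX((i-i')h)$, where $X=PR$. By \eqref{eq.braid}, the resulting operator $\Pi$ does not depend on the word.

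The last crossing can be placed at any pair of adjacent positions, and it involves consecutive labels. Its operator is therefore $hX(-h)$. Since $X(h)X(-h)=0$, the image of $\Pi$ lies in $\Alt^r_\cE$.

As $h\to0$, the operator $hX(-mh)$ tends to $P-\frac1m$. So $\Pi$ is holomorphic at $h=0$. Its value there is an element of the group algebra of the symmetric group in which the longest permutation has coefficient $1$. This element acts non-trivially on $(\CC^r)^{\otimes r}$, and its image consists of antisymmetric tensors. Applying $\Pi$ to a suitable fixed tensor gives $\omega_\cE$.

(2) The operators $\alpha^{\otimes r}$ and $\beta^{\otimes r}$ preserve the line $\Alt^r_\cE$. They have finitely many eigenvalues, so the eigenvalues on this line can be computed at $h=0$.

(3) By \eqref{eq.YBE}, both operators preserve each $\ker R_{i,i+1}(h)$. They therefore induce endomorphisms of $\CC^r\otimes\omega_\cE\cong\CC^r$. These commute with $\alpha$ and $\beta$, so they are scalars. They are not identically zero because $R(x)$, having residue $P$, is invertible for general $x$.
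\end{proof}

\section{The algebra $Q_{n,k}(E,\tau)$ as an algebra of quantum morphisms}\label{sec.RLL}

\subsection{The $RLL$ presentation}

Let $\cE$ and $\cF$ be stable bundles of types $(r,d)$ and $(r',d')$, and assume
\[
n:=rd'-r'd\ge2 .
\]
Then $W=\Hom(\cE,\cF)$ has dimension $n$. Its elements are $r'\times r$ matrices of entire functions. Put $V=W^*$. The canonical element $L\in W\otimes V$ is a matrix $L(z)$ with entries in $V$. We call it the \emph{universal morphism}.

Choose integers $\delta,\epsilon$ with $\delta d'-\epsilon r'=1$, and put $k=\epsilon r-\delta d$. Then $(r,d)+k(r',d')=n(\delta,\epsilon)$. Thus $k$ is prime to $n$, and its residue is determined by
\begin{equation}\label{eq.k}
(r,d)+k\,(r',d')\equiv(0,0)\pmod n .
\end{equation}
Every coprime pair $(n,k)$ arises in this way: take the types $(1,0)$ and $(r',n)$ with $kr'\equiv-1\pmod n$.

From now on $h=n\tau\notin\Lambda$, and $R_\cE$ means $R^h_\cE$.

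\begin{theorem}\label{thm.RLL}
Put $s=(r-r')\tau$. Let $Q(\cE,\cF)=Q(\cE,\cF;\tau)$ be the algebra generated by $V$ subject to the relations
\begin{equation}\label{eq.RLL}
R_\cF(x-y)\,L_1(x)\,L_2(y+s)\;=\;L_2(y)\,L_1(x+s)\,R_\cE(x-y)
\end{equation}
for all $x,y$ with $x-y\notin\Lambda$. Then $Q(\cE,\cF)\cong Q_{n,k}(E,\tau)$ as graded algebras.
\end{theorem}

\begin{proof}
For $F\in W$ and $u,v\in\CC$, put
\[
F^{u,v}(z)=F\Big(z+\frac{rv-r'u}n\Big).
\]
Comparing multipliers shows that $F\mapsto F^{u,v}$ is an isomorphism $W\to\Hom(\cE_u,\cF_v)$.

For $\lambda\in\{1,\eta\}$, define $B_\lambda\in GL(W)$ by $(B_\lambda F)^{0,\lambda}=J_\lambda F$, where $J_\lambda$ is the isomorphism attached to $\cF$. Explicitly, $(B_\lambda F)(z)=(J_\lambda F)(z-r\lambda/n)$. It follows that
\begin{equation}\label{eq.BB}
B_\eta B_1=e\Big(\frac{\delta}{r'}-\frac r{nr'}\Big)B_1B_\eta=e\Big(\frac kn\Big)B_1B_\eta
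\end{equation}
and
\begin{equation}\label{eq.JB}
J_1F^{u,v}=(B_1F)^{u,v+1},\qquad J_\eta F^{u,v}=e\Big(\frac{rv-r'u}{nr'}\Big)(B_\eta F)^{u,v+\eta}.
\end{equation}

For $F,G\in W$ and $v\notin\Lambda$, consider
\begin{equation}\label{eq.Y}
R^v_\cF(x-y)\,F_1(x)\,G^{h,v}_2(y)\;-\;G^{h,v}_1(x)\,F_2(y)\,R^h_\cE(x-y).
\end{equation}
Both terms are maps $\cE\boxtimes\cE_h\to\cF_v\boxtimes\cF$, and their residues on the diagonal agree. So \eqref{eq.Y} lies in $\Hom(\cE,\cF_v)\otimes\Hom(\cE_h,\cF)$, which we have identified with $W\otimes W$. Denote this element by $Y(v)(F\otimes G)$.

The operator $Y(v)$ is meromorphic in $v$, with simple poles on $\Lambda$. By \eqref{eq.polar}, its residue at $v=0$ is the identity.

In \eqref{eq.Y}, replace $R^v_\cF$ by $R^{v+\lambda}_\cF$ and $G^{h,v}$ by $J_\lambda G^{h,v}$. By \eqref{eq.RJ}, this multiplies the whole expression on the left by $J_\lambda(x)_1$. Using \eqref{eq.JB}, we obtain
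\[
Y(v+1)=(B_1\otimes1)\,Y(v)\,(1\otimes B_1^{-1}),\qquad
Y(v+\eta)=e(\tau)\,(B_\eta\otimes1)\,Y(v)\,(1\otimes B_\eta^{-1}).
\]
By \eqref{eq.BB}, the transposes $S=B_1^t$ and $T=B_\eta^t$ satisfy $ST=e(k/n)TS$. Thus $Y(v)^t$ is the function $X(v)$ of Lemma~\ref{lem.X}.

Finally, $G^{h,h}(z)=G(z+s)$. The relations \eqref{eq.RLL} therefore span $\im Y(h)^t=\im X(n\tau)$, and the lemma applies.
\end{proof}

The proof shows that, for given $\tau$, the space of relations depends only on the classes of $B_1$ and $B_\eta$ in $PGL(W)$.

\subsection{Autoequivalences and duality}

Let $\cP_c$ be the line bundle with multipliers $1$ and $e(-c)$, and let $t_c$ be translation by $c$. For $p=(p_1,p_2)\in\CC^2$, define
\[
\Phi_p=t_{p_1}^*(-)\otimes\cP_{p_2},\qquad \ell_\cE(p)=\ell_{(r,d)}(p)=dp_1+rp_2 .
\]
Then $\Phi_p\cE_u=\cE_{u+\ell_\cE(p)}$. The map $F\mapsto F^{u,v}$ is the action of $\Phi_p$ on morphisms, for the unique $p$ with $\ell_\cE(p)=u$ and $\ell_\cF(p)=v$.

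\begin{lemma}\label{lem.FM}
For each $g\in SL_2(\ZZ)$ there is an autoequivalence $\Theta$ of $D^b(E)$ that acts by $g$ on types and has the following property. Suppose $\Theta$ carries $\cE$ and $\cF$ to bundles $\bar\cE$ and $\bar\cF$. Then:
\begin{enumerate}
\item $\Theta\cE_u\cong\bar\cE_u$ and $\Theta\cF_v\cong\bar\cF_v$, and $\Theta$ commutes up to a scalar with $F\mapsto F^{u,v}$;
\item the isomorphism $\Hom(\cE,\cF)\to\Hom(\bar\cE,\bar\cF)$ identifies $Q(\cE,\cF)$ with $Q(\bar\cE,\bar\cF)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct $\Theta$ together with a linear automorphism $p\mapsto\bar p$ of $\CC^2$ such that
\[
\Theta\Phi_p\cong\Phi_{\bar p}\Theta\qquad\text{and}\qquad\ell_{g(r,d)}(\bar p)=\ell_{(r,d)}(p).
\]
It suffices to treat generators of $SL_2(\ZZ)$.

Tensoring with a line bundle of degree one sends $(r,d)$ to $(r,d+r)$, and $\bar p=(p_1,p_2-p_1)$. The Fourier--Mukai transform sends $(r,d)$ to $(d,-r)$. By \cite[(3.1)]{Muk}, it has $\bar p=\pm(-p_2,p_1)$. Composing it with $[-1]^*$ if necessary gives the plus sign. In both cases the identity for $\ell$ holds.

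An isomorphism between stable bundles is unique up to a scalar, so (1) follows. For the same reason $\Theta$ carries $J_\lambda$ to a multiple of $J_\lambda$. It therefore commutes with $B_\lambda$ up to a scalar, which gives (2).
\end{proof}

An autoequivalence takes a stable bundle to a shift of a stable sheaf. If the new rank is positive, this is an even shift of a bundle. Two such images connected by a non-zero morphism have the same shift. So, when the new ranks are positive, we may shift $\Theta$ and assume that the images are bundles.

We present the dual bundle $\cE^*$ by the matrices $(\alpha^t)^{-1}$ and $(\beta^t)^{-1}$. Then $(\cE_u)^*=(\cE^*)_{-u}$.

\begin{lemma}\label{lem.dual}
Transposition of matrices identifies $Q(\cE,\cF;\tau)$ with $Q(\cF^*,\cE^*;-\tau)$.
\end{lemma}

\begin{proof}
Uniqueness gives $R^{-h}_{\cE^*}(x)=-P\,R^h_\cE(-x)^t\,P$. Transpose the matrices in \eqref{eq.RLL} without changing the order of products in the algebra. Then interchange the two tensor factors, and interchange $x$ and $y$. The result is \eqref{eq.RLL} for $L^t$, the pair $(\cF^*,\cE^*)$ and the parameter $-\tau$. The shift is unchanged, since $s=(r'-r)(-\tau)$.
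\end{proof}

\subsection{Small values of $\tau$}

A statement holds \emph{for small $\tau$} if it holds on some punctured disc about $0$. Each argument below involves only finitely many degrees, and the disc may depend on them. Write $A=Q(\cE,\cF)$, and let $\{\xi_i\}$ be a basis of $V$.

By \eqref{eq.Rformula} and \eqref{eq.Y}, the operator $hY(h)$ is holomorphic in $\tau$ at $0$, with value $1-P$. Thus $A_m$ is the cokernel of a matrix depending holomorphically on $\tau$, and this cokernel is $S^mV$ at $\tau=0$. It has the same dimension at non-torsion $\tau$, by \S\ref{ssec.def}. The rank of the matrix is therefore constant near $0$. Hence the spaces $A_m$ form a holomorphic vector bundle near $\tau=0$, and multiplication is holomorphic.

\begin{lemma}\label{lem.small}
Fix $m,m'\ge1$. The following hold for small $\tau$.
\begin{enumerate}
\item The product of a non-zero element of $A_m$ and a non-zero element of $A_{m'}$ is non-zero.
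\item Let $w_i\in A_m$. Suppose $\sum c_{ii'}\xi_iw_{i'}=0$ for every quadratic relation $\sum c_{ii'}\xi_i\xi_{i'}=0$. Then there is $w\in A_{m-1}$ with $w_i=\xi_iw$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements hold in the polynomial ring. The first persists near $\tau=0$ because $\PP(S^mV)\times\PP(S^{m'}V)$ is compact. In (2), the space of solutions has dimension at most $\dim A_{m-1}$ by semicontinuity. The solutions $(\xi_iw)_i$ already form a space of that dimension.
\end{proof}

\begin{lemma}\label{lem.constr}
Consider a statement about finitely many of the algebras $Q_{n,k}(E,\tau)$ that is expressed by polynomial equations, logical connectives and quantifiers over elements of bounded degree. If it holds for infinitely many $\tau\in E$, then it holds for all but finitely many.
\end{lemma}

\begin{proof}
The functions $\theta_i$ all have the same multipliers. After multiplication by $\theta_0(\tau)\theta_0(-\tau)$, the coefficients in \eqref{eq.relns} are therefore regular functions on $E\setminus E[n]$. By Chevalley's theorem, the statement defines a constructible subset of this curve.
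\end{proof}

\subsection{Products of universal morphisms}

Put $x_i=x-(i-1)h$ and
\[
L^{[N]}(x)=L_1(x_1)\,L_2(x_2+s)\cdots L_N\big(x_N+(N-1)s\big).
\]
Relation \eqref{eq.RLL}, with the difference of its two variables equal to $h$, shows that
\begin{equation}\label{eq.preserve}
L^{[N]}(x)\,\Alt^N_\cE\subseteq\Alt^N_\cF\otimes A_N .
\end{equation}
Applying \eqref{eq.RLL} $N$ times gives
\begin{multline}\label{eq.train}
R_{\cF,0N}(y-x_N)\cdots R_{\cF,01}(y-x_1)\;L_0(y)\,L^{[N]}(x+s)\\
=L^{[N]}(x)\,L_0(y+Ns)\;R_{\cE,0N}(y-x_N)\cdots R_{\cE,01}(y-x_1).
\end{multline}

\section{The quantum determinant}\label{sec.det}

In this section $k$ and $k+1$ are prime to $n$. Choose $d$ with $(k+1)d\equiv-k\pmod n$. Then $d$ and $d+1$ are prime to $n$. Let $\cE$ and $\cF$ have types $(n,d)$ and $(n,d+1)$. By \eqref{eq.k}, $A=Q(\cE,\cF)$ is isomorphic to $Q_{n,k}(E,\tau)$. The matrix $L$ is square, and $s=0$.

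\begin{lemma}\label{lem.inj}
Some morphism $F:\cE\to\cF$ is injective.
\end{lemma}

\begin{proof}
Consider the stack of inclusions, of colength one, of a bundle of type $(n,d)$ in a bundle of type $(n,d+1)$. It is a projective bundle over $E\times\mathrm{Bun}_{n,d}$, and also over $E\times\mathrm{Bun}_{n,d+1}$. These stacks are irreducible, and stability is a non-empty open condition in each. Hence there is an inclusion $\cE_u\to\cF_v$ for some $u$ and $v$. It has the form $F^{u,v}$, and $F$ is injective.
\end{proof}

\begin{proposition}\label{prop.C}
For small $\tau$ there is a non-zero central element $C\in A_n$.
\end{proposition}

\begin{proof}
By \eqref{eq.preserve}, $L^{[n]}(x)\omega_\cE=\Delta(x)\omega_\cF$ for some $A_n$-valued entire function $\Delta$. By Lemma~\ref{lem.alt}(2), $\Delta(x+\frac{n-1}2h)$ has the multipliers of the degree-one line bundle $\det\cF\otimes(\det\cE)^{-1}$. Let $\vartheta$ span the sections of that bundle. Then
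\[
\Delta(x)=\vartheta\big(x-\tfrac{n-1}2h\big)\,C
\]
for some $C\in A_n$ depending holomorphically on $\tau$. At $\tau=0$, the polynomial $C$ on $W$ is given by $\det F(x)=C(F)\vartheta(x)$. So $C\ne0$, by Lemma~\ref{lem.inj}.

Take $N=n$ in \eqref{eq.train} and restrict to $\CC^n\otimes\omega_\cE$. Lemma~\ref{lem.alt}(3) gives
\[
L(y)\Delta(x)=\gamma(y-x)\,\Delta(x)L(y)
\]
for a scalar meromorphic function $\gamma$. Fix a general value of $y-x$ and let $y$ vary. We find a constant $c$ with $\xi C=c\,C\xi$ for all $\xi\in V$.

Since $C$ has degree $n$, it follows that $C^2=c^nC^2$. Hence $c^n=1$, by Lemma~\ref{lem.small}(1). Moreover $c\to1$ as $\tau\to0$, because for $\xi\ne0$ the products $\xi C$ and $C\xi$ have the same non-zero limit. Thus $c=1$ for small $\tau$.
\end{proof}

We also need a way to recognize powers of $C$. Let
\[
Z_m=\{\,w\in A_m\mid\text{there is }\tilde w\in A_m\text{ with }w\xi=\xi\tilde w\text{ for all }\xi\in V\,\}.
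\]
This space contains all central elements of degree $m$.

\begin{proposition}\label{prop.Z}
For fixed $m$ and small $\tau$, $\dim Z_m\le1$. In particular, $Z_{ni}=\CC\,C^i$ for fixed $i$ and small $\tau$.
\end{proposition}

\begin{proof}
Let $\{\,,\}$ be the bracket on the polynomial ring $SV$ obtained as the limit of $h^{-1}[\,,\,]$. Let $\sfr_\cE(x)$ be the sum of the terms with $(p,q)\ne(0,0)$ in \eqref{eq.Rformula}, evaluated at $h=0$. Its residue is $P-\frac1n$.

The terms with $(p,q)=(0,0)$ in $R_\cE$ and $R_\cF$ are equal, because the two ranks are equal. Expanding \eqref{eq.RLL} therefore gives
\begin{equation}\label{eq.bracket}
\{L_1(x),L_2(y)\}=L_1(x)L_2(y)\,\sfr_\cE(x-y)-\sfr_\cF(x-y)\,L_1(x)L_2(y).
\end{equation}

We first show that the induced bracket on $\PP(W)$ is non-degenerate at every injective $F\in W$ (compare \cite[\S3]{P98}). Let $\xi\in W^*$ satisfy $\xi(F)=0$, and suppose that the Hamiltonian vector $H=\{L,\xi\}(F)\in W$ is a multiple of $F$. We claim that $\xi=0$.

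The cokernel of $F$ has length one; let $z_0\in E$ be its support. Write
\[
\xi(G)=\sum_i\tr\big(\zeta_i\,G(y_i)\big),
\]
where the $\zeta_i$ are matrices and the $y_i$ represent distinct points of $E\setminus\{z_0\}$. By \eqref{eq.bracket}, $H=F\sfb-\sfa F$. Here $\sfa$ and $\sfb$ are meromorphic endomorphisms of $\cF$ and $\cE$ with at most simple poles at the $y_i$ and no other poles. Their residues are, respectively,
\[
F(y_i)\zeta_i-c_i\quad\text{and}\quad\zeta_iF(y_i)-c_i,\qquad\text{where }c_i=\tfrac1n\tr\big(\zeta_iF(y_i)\big).
\]

Since $\sum c_i=\xi(F)/n=0$, we can remove the terms $c_i$ by adding one elliptic function to both $\sfa$ and $\sfb$. After adding a constant to $\sfb$, we have $F\sfb=\sfa F$. So $\sfa$ acts by a scalar on the cokernel of $F$. Subtract this scalar from $\sfa$ and $\sfb$.

Now $F^{-1}\sfa$ is a meromorphic map $\cF\to\cE$ that is regular at $z_0$ and has residue $\zeta_i$ at $y_i$. The residue theorem for $\tr(F^{-1}\sfa\,G)$ gives $\xi(G)=0$ for all $G\in W$. This proves the claim.

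Next consider the linear map
\[
A_m\oplus A_m\longrightarrow A_{m+1}^{\oplus n},\qquad(w,\hat w)\longmapsto\big(h^{-1}[w,\xi_i]-\xi_i\hat w\big)_i .
\]
It extends holomorphically to $\tau=0$. At $\tau=0$, let $(w_1,\hat w_1)$ and $(w_2,\hat w_2)$ be non-zero elements of its kernel. Then $w_1$ and $w_2$ are non-zero, and their Hamiltonian vector fields are proportional to the Euler field. The same is true of $w_1/w_2$, which is homogeneous of degree zero.

Applying the claim to $\xi=d_F(w_1/w_2)$ at a general point $F$ shows that $w_1/w_2$ is constant. The kernel therefore has dimension at most one at $\tau=0$, and hence for small $\tau$. For $\tau\ne0$ it projects onto $Z_m$, as one sees by writing $\tilde w=w+h\hat w$.
\end{proof}

\section{Homomorphisms given by quantum minors}\label{sec.minors}

In this section $r\ge2$, and both $r$ and $r-1$ are prime to $n$. Let $\cF$ and $\cG$ be stable bundles of types $(r,n)$ and $(r-1,n)$, presented by $(\alpha,\beta)$ and $(\alpha',\beta')$. Let
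\[
\cE=\det\cF\otimes(\det\cG)^{-1}.
\]
This line bundle has type $(1,0)$ and multipliers $\det\alpha/\det\alpha'$ and $\det\beta/\det\beta'$. Both $\Hom(\cE,\cF)$ and $\Hom(\cF,\cG)$ have dimension $n$.

\begin{lemma}\label{lem.exact}
A general morphism $\cF\to\cG$ is surjective, and its kernel is isomorphic to $\cE$.
\end{lemma}

\begin{proof}
Choose $g\in SL_2(\ZZ)$ with $g(-1,0)=(0,1)$. It takes the types of $\cF$ and $\cG$ to $(n,d)$ and $(n,d+1)$ for some $d$. By Lemma~\ref{lem.inj}, some morphism $\cF\to\cG$ has a cone that an autoequivalence takes to a skyscraper sheaf of length one.

This cone is a shift of a stable sheaf, has type $(-1,0)$, and has cohomology only in degrees $-1$ and $0$. It is therefore a line bundle placed in degree $-1$, so the morphism is surjective. Surjectivity is an open condition, and taking determinants identifies the kernel.
\end{proof}

Let $K$ and $L$ be the universal morphisms for $(\cE,\cF)$ and $(\cF,\cG)$. Set
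\[
u=\tfrac12n(n-1)\tau .
\]
It will be important that $u$ does not depend on $r$.

\begin{theorem}\label{thm.cramer}
For small $\tau$ there is an anti-homomorphism $\phi:Q(\cE,\cF)\to Q(\cF,\cG)$, multiplying degrees by $r-1$, such that
\begin{equation}\label{eq.cramer}
L(x)\,\phi(K)^{u,0}(x)=0 .
\end{equation}
It depends holomorphically on $\tau$. At $\tau=0$, $\phi(K)$ is a non-zero multiple of the vector of signed maximal minors of $L$.
\end{theorem}

\begin{proof}
Write $A=Q(\cF,\cG)$, $R=R_\cF$ and $t=(r-1)\tau$. The shift in \eqref{eq.RLL} is $\tau$ for the pair $(\cF,\cG)$ and $-t$ for the pair $(\cE,\cF)$.

\smallskip
\emph{Step 1: the vector of minors.}
We have $\omega_\cF\in\CC^r\otimes\Alt^{r-1}_\cF$. By \eqref{eq.preserve}, there is an entire function $M(x)$ with values in $\CC^r\otimes A_{r-1}$ such that
\begin{equation}\label{eq.M}
\big(1\otimes L^{[r-1]}(x+\tau-h)\big)\,\omega_\cF=M(x)\otimes\omega_\cG .
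\end{equation}
At $\tau=0$ it is a non-zero multiple of the vector of maximal minors. So $M\not\equiv0$ for small $\tau$, by Lemma~\ref{lem.exact}.

Applying $L_1(x)$ to \eqref{eq.M} gives $L^{[r]}(x)\omega_\cF$. This lies in $\Alt^r_\cG\otimes A_r$, which is zero. Hence
\begin{equation}\label{eq.LM}
L(x)M(x)=0 .
\end{equation}

We have $L(z+1)=\alpha'L(z)\alpha^{-1}$ and $L(z+\eta)=e\big(-\frac{nz}{r(r-1)}\big)\beta'L(z)\beta^{-1}$. The arguments of the factors $L$ in \eqref{eq.M} add up to $(r-1)x+\binom r2(\tau-h)$. Lemma~\ref{lem.alt}(2) now gives
\begin{equation}\label{eq.Mper}
M(x+1)=\frac{\det\alpha'}{\det\alpha}\,\alpha M(x),\qquad
M(x+\eta)=e\Big(-\frac{nx}r+u\Big)\frac{\det\beta'}{\det\beta}\,\beta M(x).
\end{equation}
Thus $M\in\Hom(\cE_u,\cF)\otimes A_{r-1}$. We define $\phi$ on generators by $\phi(K)^{u,0}=M$. It remains to check the relations.

\smallskip
\emph{Step 2: commuting $M$ with $L$.}
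We write $\doteq$ for equality up to a non-zero scalar meromorphic function of the difference of the two variables.

Use \eqref{eq.train} for $(\cF,\cG)$ on the factors $0,2,\dots,r$, with $N=r-1$ and with $x-h$ in place of $x$. Multiply it on the right by $R_{01}(y-x)$, which commutes with $L_2,\dots,L_r$, and restrict to $\CC^r\otimes\omega_\cF$. Apply Lemma~\ref{lem.alt}(3) for $\cG$ on the left-hand side and for $\cF$ on the right-hand side. This yields
\[
L_0(y)\,R_{01}(y-x)\,M_1(x)\;\doteq\;M_1(x-\tau)\,L_0(y+t).
\]
After renaming the factors and the variables, this reads
\begin{equation}\label{eq.mixed}
M_0(x)\,L_i(z+t)\;\doteq\;L_i(z)\,R_{i0}(z-x-\tau)\,M_0(x+\tau).
\end{equation}

\smallskip
\emph{Step 3: commuting $M$ with itself.}
Put $y_i=y-(i-1)h$ and $z_i=y_i+(i-1)\tau$. By \eqref{eq.M},
\[
M_1(y)\otimes\omega_\cG=L_2(z_2)\cdots L_r(z_r)\,\omega_\cF .
\]
Applying \eqref{eq.mixed} for $i=2,\dots,r$ in turn gives
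\[
M_0(x)M_1(y+t)\otimes\omega_\cG\;\doteq\;L_2(z_2)\cdots L_r(z_r)\,R_{20}(y_2-x)\cdots R_{r0}(y_r-x)\,M_0(x+t)\,\omega_\cF .
\]
Multiply on the left by $R_{10}(y-x)$, and apply Lemma~\ref{lem.alt}(3) to the product $R_{10}\cdots R_{r0}$. The right-hand side becomes a scalar multiple of $M_1(y)M_0(x+t)\otimes\omega_\cG$. After renaming once more, we have
\begin{equation}\label{eq.MM}
R(x-y)\,M_2(y)\,M_1(x+t)=\gamma(x-y)\,M_1(x)\,M_2(y+t)
\end{equation}
for some meromorphic function $\gamma$.

\smallskip
\emph{Step 4: the function $\gamma$.}
For each fixed value of $x-y$, the product $M_1(x)M_2(y+t)$ is non-zero for general $x$, by Lemma~\ref{lem.small}(1). So $\gamma$ has at most simple poles on $\Lambda$ and no other poles. Its residue at $0$ is $1$, because
\[
P\,M_2(x)M_1(x+t)=M_1(x)M_2(x+t).
\]
Compare the multipliers in $x$ of the two sides of \eqref{eq.MM}, using \eqref{eq.Rper} and \eqref{eq.Mper}. We find $\gamma(x+1)=\gamma(x)$ and
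\[
\gamma(x+\eta)=e\Big(-\frac hr-\frac{nt}r\Big)\gamma(x)=e(-h)\,\gamma(x).
\]
By uniqueness, $\gamma=R_\cE$.

Replacing $(x,y)$ by $(x-t,y-t)$ in \eqref{eq.MM} gives
\[
R_\cF(x-y)\,M_2(y-t)\,M_1(x)=M_1(x-t)\,M_2(y)\,R_\cE(x-y).
\]
This is \eqref{eq.RLL} for $(\cE,\cF)$ in the opposite algebra $A^{\op}$. It also holds for $\phi(K)$, which is a translate of $M$. So $\phi$ is an anti-homomorphism, and \eqref{eq.cramer} is \eqref{eq.LM}.
\end{proof}

\section{The inverse transformation and the proof of Theorem~\ref{thm.main}}\label{sec.proof}

Let $n,k,l,a,b,j$ be as in Theorem~\ref{thm.main}, and take $r=a+1$ in Section~\ref{sec.minors}. The bundles $\cE,\cF,\cG$ then have types $(1,0)$, $(a+1,n)$, $(a,n)$. By \eqref{eq.k} and Theorem~\ref{thm.RLL}, we may identify
\[
A'=Q(\cE,\cF)\qquad\text{and}\qquad A=Q(\cF,\cG).
\]
Both $l$ and $l+1$ are prime to $n$, so Section~\ref{sec.det} applies to $A$ as well as to $A'$. Until \S\ref{ssec.end} we assume that $\tau$ is small. Part (1) of the theorem then holds by Propositions~\ref{prop.C} and~\ref{prop.Z}.

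\subsection{The two maps}

Consider the bilinear map
\[
\mu:\Hom(\cF,\cG)\otimes\Hom(\cE,\cF)\to\Hom(\cE_u,\cG),\qquad\mu(G,F)=G\circ F^{u,0}.
\]
When $G$ and $F$ have coefficients in an algebra, we write $\mu(G,F)$ if the coefficients of $G$ stand on the left, and $\mu^{\op}(G,F)$ if those of $F$ do. Theorem~\ref{thm.cramer} gives an anti-homomorphism $\phi:A'\to A$ of degree $a$ with
\begin{equation}\label{eq.mu1}
\mu\big(L,\phi(K)\big)=0 .
\end{equation}

\begin{lemma}\label{lem.psi}
There is an anti-homomorphism $\psi:A\to A'$ of degree $b$, depending holomorphically on $\tau$, with
\begin{equation}\label{eq.mu2}
\mu^{\op}\big(\psi(L),K\big)=0 .
\end{equation}
Suppose $0\to\cE\xrightarrow{F}\cF\xrightarrow{G}\cG\to0$ is exact. At $\tau=0$, the value of the polynomial map $\phi(K)$ at $G$ is a non-zero multiple of $F$, and the value of $\psi(L)$ at $F$ is a non-zero multiple of $G$.
\end{lemma}

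\begin{proof}
The matrix $\left(\begin{smallmatrix}b&-j\\-n&a\end{smallmatrix}\right)\in SL_2(\ZZ)$ takes the three types to $(b,-n)$, $(b+1,-n)$ and $(1,0)$. Let $\bar\cE,\bar\cF,\bar\cG$ be the images of $\cE,\cF,\cG$ under the corresponding autoequivalence.

By Lemma~\ref{lem.FM}, passing to these bundles preserves both algebras and preserves $\mu$ up to a scalar. It also preserves the short exact sequences in question, since these are exact triangles. One such sequence exists by Lemma~\ref{lem.exact}, so $\bar\cG\cong\det\bar\cF\otimes(\det\bar\cE)^{-1}$.

The triple $(\bar\cG^*,\bar\cF^*,\bar\cE^*)$ has the form considered in Section~\ref{sec.minors}, with $r=b+1$. Apply Theorem~\ref{thm.cramer} to it with parameter $-\tau$. By Lemma~\ref{lem.dual}, we obtain an anti-homomorphism $\psi:A\to A'$ of degree $b$ with
\[
K^t\cdot\big(\psi(L)^t\big)^{-u,0}=0 .
\]
Transposing gives $\psi(L)^{0,u}\circ K=0$, with the coefficients of $K$ on the left.

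Now apply $\Phi_p$, where $\ell_{\bar\cF}(p)=0$ and $\ell_{\bar\cG}(p)=-u$. Since $\ell_{\bar\cF}=\ell_{\bar\cE}+\ell_{\bar\cG}$, we have $\ell_{\bar\cE}(p)=u$. The result is \eqref{eq.mu2}.

For the last assertion, note that the maximal minors of a surjection of bundles with a rank-one kernel form a nowhere vanishing generator of that kernel. Apply this to $G$ and to the transpose of $\bar F:\bar\cE\to\bar\cF$.
\end{proof}

\subsection{The compositions}

\begin{proposition}\label{prop.comp}
After rescaling $\phi$ and $\psi$ in degree one, the identities \eqref{eq.main} hold.
\end{proposition}

\begin{proof}
Applying the anti-homomorphism $\phi$ to \eqref{eq.mu2} gives $\mu(\phi\psi(L),\phi(K))=0$. So $\phi\psi(L)$ belongs to the space
\[
\mathcal S=\big\{\,\Gamma\in\Hom(\cF,\cG)\otimes A_{ab}\ \big|\ \mu(\Gamma,\phi(K))=0\,\big\}.
\]
By \eqref{eq.mu1}, $\mathcal S$ contains $wL$ for every $w\in A_{ab-1}$. These elements form a space of dimension $\dim A_{ab-1}$.

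At $\tau=0$, an element $\Gamma\in\mathcal S$ is a polynomial map from $\Hom(\cF,\cG)$ to itself. For general $G$, the morphism $\Gamma(G)$ vanishes on $\ker G$, by Lemmas~\ref{lem.exact} and~\ref{lem.psi}. Since $\End\cG=\CC$, it is a multiple of $G$. The coordinates of $G$ have no common factor, so $\Gamma=wL$ for a polynomial $w$.

By semicontinuity, $\mathcal S=A_{ab-1}L$ for small $\tau$ as well. Thus there is $w\in A_{nj}$ with
\[
\phi\psi(\xi)=w\xi\qquad\text{for all }\xi\in A_1 .
\]
The last assertion of Lemma~\ref{lem.psi} shows that $\phi\psi(L)\ne0$ at $\tau=0$. Hence $w\ne0$.

The map $\phi\psi$ is a homomorphism. So each quadratic relation $\sum c_{ii'}\xi_i\xi_{i'}=0$ gives
\[
w\sum c_{ii'}\,\xi_i\,(w\xi_{i'})=0 .
\]
By Lemma~\ref{lem.small}, we may cancel $w$ and conclude that $w\xi_i=\xi_i\tilde w$ for some $\tilde w$ and all $i$. In other words, $w\in Z_{nj}$. By Proposition~\ref{prop.Z}, $w$ is a non-zero multiple of $C^j$.

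The other composition is handled in the same way. Applying $\psi$ to \eqref{eq.mu1} shows that $\Gamma=\psi\phi(K)$ solves $\mu^{\op}(\psi(L),\Gamma)=0$. A general $F:\cE\to\cF$ is a subbundle with stable quotient, because this condition is open and non-empty. That quotient has the type and determinant of $\cG$, so it is isomorphic to $\cG$. Hence, at $\tau=0$, every solution takes a general $F$ to a multiple of $F$. As above, it follows that $\psi\phi(\xi')=c'\,C'^{\,j}\xi'$ for some $c'\in\CC^\times$.

The element $\phi(C')$ commutes with the image of $\phi$, which contains $C^jA_1$. It is therefore central, by Lemma~\ref{lem.small}(1). It is non-zero because $\psi\phi(C')=c'^{\,n}C'^{\,ab}\ne0$. By Proposition~\ref{prop.Z}, it is a non-zero multiple of $C^a$. Likewise $\psi(C)=c\,C'^{\,b}$ for some $c\in\CC^\times$.

Rescale $\phi$ so that $\phi(C')=C^a$, and then rescale $\psi$ so that $w=C^j$. Keep the notation $c,c'$ for the resulting constants. Computing $\phi\psi(C)$ in two ways gives $c=1$. Computing $\phi\psi\phi(\xi')$ in two ways gives $c'C^{aj}\phi(\xi')=C^{aj}\phi(\xi')$, so $c'=1$.
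\end{proof}

\subsection{End of the proof}\label{ssec.end}

Let $\iota$ be a graded anti-automorphism of $A'$ (see \S\ref{ssec.def}), rescaled so that it fixes $C'$. Replace $\phi$ by $\phi\iota$ and $\psi$ by $\iota^{-1}\psi$. We obtain homomorphisms satisfying \eqref{eq.main}. This proves (1) and (2) for small $\tau$. By Lemma~\ref{lem.constr}, they hold for all but finitely many $\tau\in E$.

(3) By \eqref{eq.main}, $\phi$ and $\psi$ induce mutually inverse maps between $A'/(C'-1)$ and $A/(C-1)$. They also extend to the localizations, and
\begin{equation}\label{eq.power}
\phi\psi(w)=C^{jm}w,\qquad\psi\phi(w')=C'^{\,jm}w'\qquad(w\in A_m,\ w'\in A'_m).
\end{equation}
Thus $\phi:A'[C'^{-1}]\to A[C^{-1}]^{(a)}$ is injective.

For surjectivity, let $w\in A_m$ and suppose that $a$ divides the degree $m-ni$ of $wC^{-i}$. Then
\[
wC^{-i}=\phi\psi(w)\,C^{-(jm+i)}\qquad\text{and}\qquad n(jm+i)=abm-(m-ni).
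\]
Since $a$ is prime to $n$, it divides $jm+i$. So $C^{-(jm+i)}$ is a power of $\phi(C')$, and $wC^{-i}$ lies in the image.

(4) By \eqref{eq.power}, $\phi$ is injective if $A'$ is a domain, and $\psi$ is injective if $A$ is a domain. For $k=1$, the algebra $A'$ is a domain by \cite{TVdB}. In general, Lemmas~\ref{lem.small}(1) and~\ref{lem.constr} show that for each pair of degrees, homogeneous zero divisors occur for only finitely many $\tau$. Hence $A$ and $A'$ are domains for all $\tau$ outside a countable set. \qed

\section{The five cubics in $Q_{5,2}(E,\tau)$}\label{sec.five}

Take $(n,k)=(5,1)$, so that $(l,a,b,j)=(2,3,2,1)$. For all but finitely many $\tau$, Theorem~\ref{thm.main} gives an injective homomorphism
\[
\phi:Q_{5,1}(E,\tau)\longrightarrow Q_{5,2}(E,\tau)
\]
that sends $V'=Q_{5,1}(E,\tau)_1$ to a five-dimensional space of cubics.

We use the following results. By \cite[Prop.~7.2 and Lem.~7.7]{CKS3}, there is a homomorphism
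\[
\Psi:Q_{5,2}(E,\tau)\to B(S^2E,\sigma,\cL),
\]
where $\sigma$ translates both points of an unordered pair by $\tau$. If $2\tau\ne0$, then $\ker\Psi$ is generated by its degree-three component, which has dimension five.

By \cite{Smith}, if $\tau$ has infinite order, the point modules of $Q_{5,1}(E,\tau)$ are parametrized by the curve $E\subseteq\PP(V'^*)$. Successive points of a point module differ by translation by $-3\tau$, in the conventions of \cite[\S3.1]{CKS3}.

\begin{proof}[Proof of Theorem~\ref{thm.five}]
It suffices to show that $\phi$ can be chosen with $\Psi\phi(V')=0$, since then $\phi(V')=(\ker\Psi)_3$.

First let $\tau$ have infinite order and lie outside the exceptional set of Theorem~\ref{thm.main}. Suppose $\Psi\phi(V')\ne0$. The linear map
\[
\Psi\phi:V'\to H^0\big(S^2E,\ \cL\otimes\sigma^*\cL\otimes(\sigma^2)^*\cL\big)
\]
defines a rational map $f:S^2E\dashrightarrow\PP(V'^*)$. Because $\Psi\phi$ is a homomorphism, the relations of $Q_{5,1}(E,\tau)$ vanish at $(f(p),f(\sigma^3p))$ whenever both points are defined.

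For very general $p$, all the points $f(\sigma^{3i}p)$, $i\in\ZZ$, are defined, so they determine a point module. Hence $f$ takes values in $E$, and
\[
f(\sigma^3p)=f(p)-3\tau .
\]

A rational map from $S^2E$ to $E$ factors through the Albanese map $\operatorname{sum}:S^2E\to E$. So $f=\varepsilon\circ\operatorname{sum}+c$ for some $\varepsilon\in\End(E)$ and $c\in E$. Since $\operatorname{sum}(\sigma^3p)=\operatorname{sum}(p)+6\tau$, we obtain
\[
3(2\varepsilon+1)\tau=0 .
\]
The endomorphism $3(2\varepsilon+1)$ is non-zero because $-\frac12$ is not an algebraic integer. Its kernel is therefore finite, contradicting the assumption that $\tau$ has infinite order. Thus $\Psi\phi(V')=0$.

A cubic lies in $\ker\Psi$ exactly when it vanishes on $\{(p,\sigma p,\sigma^2p)\mid p\in S^2E\}$. This condition is algebraic in the cubic and in $\tau$. As in Lemma~\ref{lem.constr}, the set of $\tau$ for which there exist $\phi$ and $\psi$ satisfying \eqref{eq.main} and $\Psi\phi(V')=0$ is constructible. We have shown that it is infinite, so its complement is finite.
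\end{proof}

\begin{thebibliography}{CKS20}

\bibitem[Ati57]{Ati}
M.~F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[Bel80]{Bel}
A.~A. Belavin, \emph{Discrete groups and integrability of quantum systems}, Funktsional. Anal. i Prilozhen. \textbf{14} (1980), no.~4, 18--26.

\bibitem[Che86]{Che}
I.~V. Cherednik, \emph{On $R$-matrix quantization of formal loop groups}, Group theoretical methods in physics, Vol.~II, VNU Sci. Press, Utrecht, 1986, 161--180.

\bibitem[CKS18]{CKS1}
A.~Chirvasitu, R.~Kanda, and S.~P. Smith, \emph{Feigin and Odesskii's elliptic algebras}, arXiv:1812.09550.

\bibitem[CKS19]{CKS3}
A.~Chirvasitu, R.~Kanda, and S.~P. Smith, \emph{Maps from Feigin and Odesskii's elliptic algebras to twisted homogeneous coordinate rings}, arXiv:1908.06525.

\bibitem[CKS20]{CKS4}
A.~Chirvasitu, R.~Kanda, and S.~P. Smith, \emph{Elliptic R-matrices and Feigin and Odesskii's elliptic algebras}, arXiv:2006.12283.

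\bibitem[FO89]{FO-Kiev}
B.~L. Feigin and A.~V. Odesskii, \emph{Sklyanin algebras associated with an elliptic curve}, preprint, Institute of Theoretical Physics, Kiev, 1989.

\bibitem[FO95]{FO95}
B.~L. Feigin and A.~V. Odesskii, \emph{Vector bundles on elliptic curve and Sklyanin algebras}, arXiv:q-alg/9509021.

\bibitem[KS82]{KS}
P.~P. Kulish and E.~K. Sklyanin, \emph{Quantum spectral transform method. Recent developments}, Lecture Notes in Phys. \textbf{151}, Springer, 1982, 61--119.

\bibitem[Muk81]{Muk}
S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem[Ode02]{Ode}
A.~V. Odesskii, \emph{Elliptic algebras}, Russian Math. Surveys \textbf{57} (2002), 1127--1162.

\bibitem[OF89]{OF89}
A.~V. Odesskii and B.~L. Feigin, \emph{Sklyanin elliptic algebras}, Funktsional. Anal. i Prilozhen. \textbf{23} (1989), no.~3, 45--54.

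\bibitem[Pol98]{P98}
A.~Polishchuk, \emph{Poisson structures and birational morphisms associated with bundles on elliptic curves}, Internat. Math. Res. Notices (1998), no.~13, 683--703.

\bibitem[Pol02]{P02}
A.~Polishchuk, \emph{Classical Yang--Baxter equation and the $A_\infty$-constraint}, Adv. Math. \textbf{168} (2002), 56--95.

\bibitem[Pol22]{P22}
A.~Polishchuk, \emph{Feigin--Odesskii brackets, syzygies, and Cremona transformations}, arXiv:2204.09152.

\bibitem[PV14]{PVdB}
D.~Presotto and M.~Van den Bergh, \emph{Noncommutative versions of some classical birational transformations}, arXiv:1410.5207.

\bibitem[RSS21]{RSS}
D.~Rogalski, S.~J. Sierra, and J.~T. Stafford, \emph{Ring-theoretic blowing down II: Birational transformations}, arXiv:2107.01991.

\bibitem[Rub18]{Rub}
V.~Rubtsov, \emph{Quadro-cubic Cremona transformations and Feigin--Odesskii--Sklyanin algebras with 5 generators}, Recent Developments in Integrable Systems and Related Topics of Mathematical Physics, Springer, 2018, 75--106.

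\bibitem[Skl82]{Skl}
E.~K. Sklyanin, \emph{Some algebraic structures connected with the Yang--Baxter equation}, Funktsional. Anal. i Prilozhen. \textbf{16} (1982), no.~4, 27--34.

\bibitem[Smi94]{Smith}
S.~P. Smith, \emph{Point modules over Sklyanin algebras}, Math. Z. \textbf{215} (1994), 169--177.

\bibitem[TV96]{TVdB}
J.~Tate and M.~Van den Bergh, \emph{Homological properties of Sklyanin algebras}, Invent. Math. \textbf{124} (1996), 619--647.

\end{thebibliography}

\end{document}
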